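\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\U{{\mathrm U}}

\title[TAP and NSS in compact-like groups]{A short proof that TAP and NSS coincide in compact-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan, Shakhmatov and Sp\v{e}v\'ak showed that a TAP group is NSS, and in
fact a Lie group, if it is locally compact, or $\omega$-bounded, or
sequentially complete, minimal and abelian. We derive all three cases from one
observation: a compact group that is not a Lie group has a strictly decreasing
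sequence of closed normal subgroups with trivial intersection. This follows
quickly from Zorn's lemma and the Peter--Weyl theorem, with no structure theory
or duality. The same argument shows that commutativity is unnecessary for
countably compact minimal groups, and that every infinite precompact minimal
group has a nontrivial convergent sequence.
\end{abstract}

\maketitle

All topological groups are Hausdorff, $e$ stands for the identity element, and
$\N=\{0,1,2,\dots\}$. By a {\em representation\/} we mean a continuous
homomorphism into a unitary group $\U(d)$ with $d$ finite. Lie groups need not
be second countable.

\section{Preliminaries}

A topological group is {\em NSS\/} if some neighborhood of $e$ includes no
subgroup other than $\{e\}$.

\begin{definition}[\cite{SS,DSS}]
A set $\{a_n:n\in\N\}$ of pairwise distinct elements of a topological group $G$
is {\em $f_\omega$-productive\/} if, for each bijection $\varphi:\N\to\N$ and
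each function $z:\N\to\Z$, the products
\begin{equation}\label{products}
p_n=a_{\varphi(0)}^{z(0)}a_{\varphi(1)}^{z(1)}\cdots a_{\varphi(n)}^{z(n)}
\qquad(n\in\N)
\end{equation}
converge in $G$. A group having no such set is {\em TAP\/}.
\end{definition}

The TAP property clearly passes to subgroups. The easy half of each equivalence
below is due to Shakhmatov and Sp\v{e}v\'ak \cite[Theorem 4.9]{SS}.

\begin{lemma}\label{easy}
Every NSS group is TAP.
\end{lemma}

\begin{proof}
Let $V$ witness the NSS property, and suppose that $\{a_n:n\in\N\}$ is
$f_\omega$-productive. Choose $z:\N\to\Z$ so that $a_n^{z(n)}\notin V$ whenever
$a_n\ne e$, and take $\varphi$ to be the identity. Since $(p_n)$ converges,
$a_n^{z(n)}=p_{n-1}^{-1}p_n\to e$, a contradiction.
\end{proof}

The main result of Dikranjan, Shakhmatov and Sp\v{e}v\'ak is the converse for
the three classes named in the abstract
\cite[Theorems 10.8, 10.9 and 14.6]{DSS}. We reprove these statements as
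Theorem \ref{local}, Theorem \ref{bounded} and Corollary \ref{abelian},
respectively.

A group is {\em precompact\/} if it is a dense subgroup of a compact group, its
completion. It is {\em sequentially complete\/} if every sequence that is Cauchy
in the two-sided uniformity converges. Countably compact groups have both
properties. We also need the following textbook facts; see \cite{HM} for (a)
and (b), and \cite[\S3.3]{AT} for (c).

\begin{fact}\label{facts}
\begin{itemize}
\item[(a)] {\rm(Peter--Weyl)} The representations of a compact group, and hence
those of a precompact group, separate its points.
\item[(b)] Closed subgroups of $\U(d)$ are compact Lie groups, and Lie groups
are NSS.
\item[(c)] For every neighborhood $V$ of $e$ in a topological group $G$ there
is a continuous prenorm $\nu$ on $G$ with $\{x:\nu(x)<1\}\subseteq V$. Here a
{\em prenorm\/} is a function $\nu:G\to[0,\infty)$ satisfying $\nu(e)=0$,
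$\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$.
\item[(d)] Every decreasing sequence of closed subgroups of $\U(d)$ is
eventually constant.
\item[(e)] A continuous injection of a countably compact space into a metric
space is a homeomorphism onto a compact subspace.
\end{itemize}
\end{fact}

Item (d) holds because a proper closed subgroup of a compact Lie group has
either smaller dimension, or the same dimension and fewer components. Item (e)
holds because the image of each closed set is countably compact and metrizable,
hence compact.

\section{Chains of normal subgroups in compact groups}

\begin{definition}
A {\em normal chain\/} in a topological group $G$ is an infinite strictly
decreasing sequence $K_0\supsetneq K_1\supsetneq\cdots$ of closed normal
subgroups of $G$.
\end{definition}

\begin{lemma}\label{start}
A precompact group $G$ with no injective representation has a normal chain.
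\end{lemma}

\begin{proof}
Let $\rho_0$ be any representation of $G$. Given $\rho_n$, pick $x\ne e$ in its
kernel, use Fact \ref{facts}(a) to find a representation $\sigma$ with
$x\notin\ker\sigma$, and put $\rho_{n+1}=\rho_n\oplus\sigma$. The kernels of the
$\rho_n$ form a normal chain.
\end{proof}

The next lemma is the key step. Choosing a minimal closed supplement to a normal
subgroup is a familiar device from the theory of Frattini covers of profinite
groups \cite{FJ}. Here it is applied to a whole sequence of subgroups at once.

\begin{lemma}\label{key}
If a compact group $K$ has a normal chain, then it has a normal chain with
trivial intersection.
\end{lemma}

\begin{proof}
Let $(K_n)$ be a normal chain in $K$, and let $N=\bigcap_n K_n$. Denote by
$\mathcal P$ the set of all sequences $H_0\supseteq H_1\supseteq\cdots$ of closed
normal subgroups of $K$ such that
\begin{equation}\label{supplement}
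H_nN=K_n\quad\text{for every }n\in\N.
\end{equation}
Order $\mathcal P$ by termwise inclusion, and note that $(K_n)\in\mathcal P$.
Condition \eqref{supplement} says that $H_n$ lies in $K_n$ and meets the compact
set $xN$ for each $x\in K_n$. It is therefore preserved by termwise
intersections of nonempty totally ordered subsets of $\mathcal P$. By Zorn's
lemma, $\mathcal P$ has a minimal element $(H_n)$. By \eqref{supplement}, this
sequence is strictly decreasing, and $H=\bigcap_nH_n$ is contained in $N$.

Let $\rho$ be any representation of $K$, with kernel $M$. By Fact
\ref{facts}(d), there is $m\in\N$ with $\rho(H_n)=\rho(H_m)$ for all $n\ge m$.
Fix $n\ge m$ and $x\in H_n$. The compact set $Mx$ meets every $H_k$, so it
contains some $h\in H$. Then
$$
x=(xh^{-1})h\in(H_n\cap M)N.
$$
Hence $(H_n\cap M)N=H_nN=K_n$ for all $n\ge m$, and so the sequence
$$
H_0,\ \dots,\ H_{m-1},\ H_m\cap M,\ H_{m+1}\cap M,\ \dots
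$$
belongs to $\mathcal P$. Minimality forces $H_m\subseteq M$. Thus $H$ lies in
the kernel of every representation of $K$, and $H=\{e\}$ by Fact
\ref{facts}(a).
\end{proof}

\begin{lemma}\label{productive}
Let $G$ be a sequentially closed subgroup of a compact group $K$, and let
$(H_n)$ be a normal chain in $K$ with trivial intersection. If
$G\cap H_n\ne\{e\}$ for all $n$, then $G$ is not TAP. In particular, $K$ is not
TAP.
\end{lemma}

\begin{proof}
The groups $G\cap H_n$ are nontrivial and have trivial intersection, so after
passing to a subsequence we may assume that they decrease strictly. Pick
$a_n\in(G\cap H_n)\setminus H_{n+1}$; these elements are pairwise distinct.
Consider any sequence of products \eqref{products}. By compactness, a given open
neighborhood $V$ of $e$ in $K$ contains some $H_k$. Since $\varphi(i)\ge k$ for
all large $i$, we have $p_l^{-1}p_m\in H_k\subseteq V$ for all large $l$ and
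$m$. So $(p_n)$ is a left Cauchy sequence in the compact group $K$. It converges,
and its limit lies in $G$ because $G$ is sequentially closed.
\end{proof}

\section{TAP property in $\omega$-bounded and locally compact groups}

A group is {\em $\omega$-bounded\/} if all of its countable subsets have compact
closure. It is {\em locally $\omega$-bounded\/} if this holds for the countable
subsets of some neighborhood of $e$. Locally compact groups are locally
$\omega$-bounded, and $\omega$-bounded groups are countably compact.

\begin{theorem}\label{bounded}
The following conditions on an $\omega$-bounded group $G$ are equivalent:
\begin{itemize}
\item[(i)] $G$ is TAP;
\item[(ii)] $G$ is NSS;
\item[(iii)] $G$ is a compact Lie group.
\end{itemize}
\end{theorem}

\begin{proof}
Fact \ref{facts}(b) and Lemma \ref{easy} give (iii)$\to$(ii)$\to$(i).

(i)$\to$(iii) Suppose that $G$ has a normal chain $(K_n)$. Pick
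$x_n\in K_n\setminus K_{n+1}$, and let $L$ be the closure of the subgroup
generated by $\{x_n:n\in\N\}$. Then $L$ is compact and $(L\cap K_n)$ is a normal
chain in $L$. By Lemmas \ref{key} and \ref{productive}, $L$ is not TAP, contrary
to (i).

So the precompact group $G$ has no normal chain, and Lemma \ref{start} provides
an injective representation $G\to\U(d)$. By Fact \ref{facts}(e), it is a
topological isomorphism onto a closed subgroup of $\U(d)$.
\end{proof}

The local case now reduces to a question about metric groups. The second
paragraph of the proof of (i)$\to$(ii) below is the argument of Dom\'{\i}nguez
and Tarieladze \cite{DT} for Weil complete metric groups; see also
\cite[Corollary 4.6]{DSS}.

\begin{theorem}\label{local}
The following conditions on a locally compact group $G$, or more generally on a
locally $\omega$-bounded group $G$, are equivalent:
\begin{itemize}
\item[(i)] $G$ is TAP;
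\item[(ii)] $G$ is NSS;
\item[(iii)] $G$ is a Lie group.
\end{itemize}
\end{theorem}

\begin{proof}
As before, (iii)$\to$(ii)$\to$(i).

(i)$\to$(ii) Fix a closed neighborhood $V$ of $e$ whose countable subsets have
compact closure; $V$ is then countably compact. Take a continuous prenorm
$\nu_1$ with $\{x:\nu_1(x)<1\}\subseteq V$. Its zero set $N$ is a closed
subgroup contained in $V$. Being $\omega$-bounded and TAP, $N$ is NSS by Theorem
\ref{bounded}. Choose a neighborhood $W$ of $e$ in $G$ such that $N\cap W$
includes no nontrivial subgroup, and a continuous prenorm $\nu_2$ with
$\{x:\nu_2(x)<1\}\subseteq W$. The zero set of $\nu=\nu_1+\nu_2$ is a subgroup
contained in $N\cap W$, so it is trivial. Therefore $\delta(x,y)=\nu(x^{-1}y)$
is a continuous metric on $G$. By Fact \ref{facts}(e), $V$ is compact and
$\delta$ induces its topology.

Suppose that $G$ is not NSS. Inductively, choose $a_n\ne e$ from a subgroup
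contained in the open neighborhood
$\{x:\nu(x)<2^{-n-1}\}\setminus\{a_0,\dots,a_{n-1}\}$ of $e$. Any sequence of
products \eqref{products} then satisfies
$$
\nu(p_n)<\sum_{i=0}^n2^{-\varphi(i)-1}<1
\qquad\text{and}\qquad
\sum_{n\ge1}\delta(p_{n-1},p_n)\le\sum_{n\ge1}2^{-\varphi(n)-1}<\infty.
$$
Thus $(p_n)$ is a Cauchy sequence in the compact metric space $(V,\delta)$, so
it converges in $G$. This contradicts (i).

(i)$\to$(iii) We have just shown that $G$ is locally compact and NSS. By the
classical theorem of Gleason and Yamabe (see \cite{Tao}), every locally compact
NSS group is a Lie group.
\end{proof}

\begin{remark}
(a) The Gleason--Yamabe theorem plays no part in the equivalence of TAP and NSS.
It is needed only to append item (iii), and it cannot be avoided there, being
precisely the implication (ii)$\to$(iii) for locally compact groups.

(b) The proof of the locally compact case in \cite{DSS} rests on four results:
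Davis's decomposition of locally compact groups, the description of Lie groups
as the locally Euclidean groups, the existence of nontrivial convergent
sequences in infinite compact groups, and the theorem that a compact group is
Lie once all its closed totally disconnected subgroups are finite. The last of
these is quoted there without proof, as is the lemma that reduces the
$\omega$-bounded case to the compact one. None of them is used above.

(c) Dikranjan and Shakhmatov \cite{DS1} proved that a locally $\omega$-bounded
group without infinite compact metric zero-dimensional subgroups is a Lie group,
and they noted that TAP groups have no such subgroups. So the locally
$\omega$-bounded case of Theorem \ref{local}, which answers
\cite[Question 10.12]{DSS}, already follows from their work; only the proof is
new.
\end{remark}

\section{TAP property in minimal groups}

A topological group is {\em minimal\/} if it admits no strictly coarser
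Hausdorff group topology. We need only the easy direction of the minimality
criterion of Banaschewski, Prodanov and Stephenson (see \cite{DPS}), and we
include its proof.

\begin{lemma}\label{essential}
Let $G$ be a dense minimal subgroup of a compact group $K$, and let $H$ be a
closed normal subgroup of $K$ with $G\cap H=\{e\}$. Then $H=\{e\}$.
\end{lemma}

\begin{proof}
The quotient map $q:K\to K/H$ is injective on $G$, so by minimality it restricts
to a topological embedding of $G$. Given $h\in H$, take a net $(g_\alpha)$ in
$G$ converging to $h$. Then $q(g_\alpha)\to q(e)$, whence $g_\alpha\to e$ and
$h=e$.
\end{proof}

The next theorem was known for abelian groups \cite[Theorem 14.6]{DSS} and for
groups with an open identity component \cite{DS1}. The proof in \cite{DSS} goes
through a classification, by Pontryagin duality, of the compact abelian groups
that contain no infinite product of nontrivial groups.

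\begin{theorem}\label{minimal}
The following conditions on a precompact, sequentially complete, minimal group
$G$ are equivalent:
\begin{itemize}
\item[(i)] $G$ is TAP;
\item[(ii)] $G$ is NSS;
\item[(iii)] $G$ is a compact Lie group.
\end{itemize}
\end{theorem}

\begin{proof}
Again only (i)$\to$(iii) needs proof. The completion $K$ of $G$ is compact, and
$G$ is sequentially closed in $K$. Suppose that $K$ has no injective
representation. By Lemmas \ref{start} and \ref{key}, it has a normal chain
$(H_n)$ with trivial intersection. Each $H_n$ is nontrivial, so it meets $G$
nontrivially by Lemma \ref{essential}. Now Lemma \ref{productive} contradicts
(i).

Hence $K$ is topologically isomorphic to a closed subgroup of some $\U(d)$. In
particular $K$ is metrizable, so its dense sequentially closed subgroup $G$
equals $K$.
\end{proof}

\begin{corollary}\label{abelian}
Conditions {\rm(i)--(iii)} of Theorem \ref{minimal} are equivalent for
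\begin{itemize}
\item[(a)] every countably compact minimal group;
\item[(b)] every sequentially complete minimal abelian group.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a) the group is precompact and sequentially complete. In case (b) we
use, as \cite{DSS} does, the Prodanov--Stoyanov theorem that every minimal
abelian group is precompact (see \cite{DPS}).
\end{proof}

Item (a) gives a positive answer to \cite[Question 14.9]{DSS}, which asks
whether commutativity can be omitted for countably compact minimal groups.

We end with a by-product. Shakhmatov \cite{Sh} showed that infinite minimal
abelian groups have nontrivial convergent sequences, while general infinite
minimal groups need not. The case of countably compact minimal groups is
recorded as a long-standing open question in \cite[\S8]{DS2}. It is covered by
the following corollary.

\begin{corollary}
Every infinite precompact minimal group $G$ has a nontrivial convergent
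sequence.
\end{corollary}

\begin{proof}
Being infinite and precompact, $G$ is not discrete, so we may assume that its
completion $K$ is not metrizable. Then $K$ has no injective representation, and
Lemmas \ref{start} and \ref{key} yield a normal chain $(H_n)$ in $K$ with
trivial intersection. By Lemma \ref{essential}, we can pick $a_n\ne e$ in
$G\cap H_n$. Every neighborhood of $e$ in $K$ contains some $H_k$, so
$a_n\to e$.
\end{proof}

\end{document}
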